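\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[On the mixing time of the random walk on DAGs]
{On the mixing time of the random walk on directed acyclic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

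\begin{abstract}
The standard Markov chain for sampling a uniform directed acyclic graph on $n$
labeled vertices inserts or deletes one random arc at a time. We determine its rate
of convergence. For a constant $D>0$, the spectral gap is asymptotic to
$\pi^2Dn^{-4}$, and the chain has cutoff after $n^4\log n/(2\pi^2D)$ steps with a
window of size $O(n^4)$. The same holds when arcs may also be reversed. The proof
uses the regeneration structure of the tower decomposition to split the graph into a
quickly relaxing shape and a slowly diffusing order of the vertices.
\end{abstract}
\maketitle

\section{Introduction}

A simple way to generate a random directed acyclic graph (DAG) is to start from any
DAG and to keep inserting and deleting random arcs, refusing every move which closes a
directed cycle. The law of the graph converges to the uniform distribution. How many
moves does this take? The procedure was proposed by Melan\c{c}on, Dutour and
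Bousquet-M\'elou \cite{MDB}. It is used to produce test instances for graph drawing
and for learning Bayesian networks, and it is implemented in statistical
software~\cite{Scu}. The same moves, often together with arc reversals, drive the
structure MCMC method of Bayesian statistics \cite{GC,MY}.

Bounding the number of steps was singled out as a difficult problem by Melan\c{c}on
and Philippe \cite{MP} and by Kuipers and Moffa \cite{KM}. As far as we know, no
polynomial bound has been proved. In this paper, we find the asymptotics of the
spectral gap and of the mixing time, and we show that the chain has cutoff.

\subsection{Model and results}

Let $\cD_n$ be the set of DAGs on $[n]=\{1,\dots,n\}$, and fix $\gamma\in[0,1]$. In one
step of the \textbf{random walk on DAGs}, we pick $(u,v)\in[n]^2$ uniformly at random.
If $u=v$, nothing happens. Otherwise, we \textbf{update} the pair as follows.
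\begin{itemize}
\item If the arc $u\to v$ is present, we delete it.
\item If $u$ and $v$ are not adjacent, we insert $u\to v$, provided that the result
is acyclic.
\item If the arc $v\to u$ is present, then with probability $\gamma$ we replace it by
$u\to v$, provided that the result is acyclic.
\end{itemize}
The chain of \cite{MDB} is the case $\gamma=0$. The transition matrix $P$ is symmetric
and irreducible, so the uniform distribution is stationary. We set
\[
d_{\rm TV}(k):=\max_G\frac12\sum_{G'}\Big|P^k(G,G')-\frac1{|\cD_n|}\Big|,
\qquad
d_\infty(k):=\max_{G,G'}\Big||\cD_n|P^k(G,G')-1\Big| .
\]
Both distances are non-increasing in $k$. Let $t_{\rm mix}(\varepsilon)$ and
$t_\infty(\varepsilon)$ be the first times at which they are at most $\varepsilon$.

\begin{theorem}\label{thm:cutoff}
For every $\gamma\in[0,1]$, there is a constant $D=D(\gamma)\in(0,\infty)$ such that
for every fixed $\varepsilon\in(0,1)$,
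\[
t_{\rm mix}(\varepsilon)=\frac{n^4\log n}{2\pi^2D}+O(n^4)
\qquad\text{and}\qquad
t_\infty(\varepsilon)=\frac{n^4\log n}{\pi^2D}+O(n^4).
\]
In particular, the random walk on DAGs has cutoff.
\end{theorem}

We mostly work in continuous time, where each ordered pair is updated at rate one.
The generator is $-L$ with $L:=n^2(I-P)$. We write $\cE(f):=\ip{f}{Lf}$ for the
Dirichlet form under the uniform distribution, and $\lambda=\lambda_n$ for the smallest
positive eigenvalue of $L$. Thus $P$ has spectral gap $\lambda/n^2$. As usual,
$\Ent(F):=\E[F\log F]-\E[F]\log\E[F]$.

\begin{theorem}\label{thm:gap}
With $D$ as in Theorem~\ref{thm:cutoff}, we have
\begin{equation}\label{eq:gap}
\lambda=\frac{\pi^2D}{n^2}\big(1+O(n^{-1/1000})\big).
\end{equation}
Moreover, all $f\colon\cD_n\to\mathbb R$ satisfy the logarithmic Sobolev inequality
\begin{equation}\label{eq:LSI}
\Ent(f^2)\le\frac{2+O(n^{-1/1000})}{\lambda}\,\cE(f).
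\end{equation}
\end{theorem}

No reversible chain satisfies \eqref{eq:LSI} with a constant below $2/\lambda$; see
\cite{DS}. We made no attempt to improve the exponent $1/1000$. The constant $D$ is the
diffusivity of a single vertex in a topological order of the graph, namely the limit of
the numbers $D_n$ in \eqref{eq:Dn}. We do not have a closed formula for it.

\subsection{Related work}

The closest work on this chain is by Kuipers and Moffa \cite[Section~3]{KM}, who measure
convergence by the relative error of the entries of $P^k$. They note that the general
bound at their disposal requires more than $|\cD_n|$ steps. They then estimate that
$O(n^4)$ steps suffice, under a hypothesis which amounts to a spectral gap of $P$ of
order $n^{-2}$, and which they say remains to be verified. Our results show that this
hypothesis fails, while their estimate is too small only by a factor of order $\log n$.
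They also give fast samplers based on enumeration, so the question here is the behavior
of the chain and not the complexity of sampling. For different chains, Zhou and Chang
\cite{ZC} prove rapid mixing for posterior distributions on sparse equivalence classes
under statistical assumptions, and Bernstein and Tetali \cite{BT} study sampling within
one Markov equivalence class.

Decomposing a DAG into layers goes back to Robinson \cite{Rob} and McKay \cite{McK}.
Schmid and Sly \cite{SS} cut this tower of layers at regeneration points, and showed
that after an exponential tilt it is a sequence of independent pieces conditioned on
their total size, with all long arcs given by fair coins. They used this to count
Markov equivalence classes. Their idea is our starting point. We apply it to a version
of the tower in which vertices are removed one by one, as in Kahn's topological sort
\cite{Kahn}. The resulting walk, weighted by its area, resembles the one used by
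Spencer \cite{Spe} to count connected graphs.

We compare the chain with the adjacent transposition shuffle. For this shuffle, Wilson
\cite{Wil} found the order of the mixing time, and we use his cosine test functions.
Lacoin \cite{Lac} proved cutoff by monotonicity arguments, and cutoff for several
related shuffles was obtained recently \cite{Def,Jia,TY}. For the walk on DAGs, the
order of the vertices is not an autonomous process, and we know of neither a monotone
coupling nor an explicit eigenfunction. Our comparison is in the spirit of quantitative
homogenization for non-gradient particle systems \cite{FGW,GGM}, although we use no
results from that theory.

\subsection{Outline of the paper}

In Section~\ref{sec:queue}, we encode a uniform DAG by a uniform order of its vertices
and an independent shape with a renewal structure. In Section~\ref{sec:shape}, we show
that a function with a small Dirichlet form is close to a slowly varying function of
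the order. Such functions obey an approximate chain rule and sharp functional
inequalities, which we prove in Section~\ref{sec:order}. In
Section~\ref{sec:diffusivity}, we follow the order for a short time and extract the
diffusivity. This gives Theorem~\ref{thm:gap} in Section~\ref{sec:gap}, and
Theorem~\ref{thm:cutoff} in Section~\ref{sec:cutoff}.

Throughout, $n$ is sufficiently large, and $c,C>0$ are constants which depend at most
on $\gamma$ and may change from line to line. The norm $\|\cdot\|$ is the $L^2$ norm
under the relevant probability measure.

\section{Queue decomposition of DAGs}\label{sec:queue}

Given $G\in\cD_n$, we put its sources into a queue in uniformly random order. This is
step $0$. In step $i=1,\dots,n$, we remove the first vertex $\omega(i)$ of the queue
from both the queue and the graph, and we append the vertices which have just become
sources, in uniformly random order. We call $\omega\in S_n$ the \textbf{queue order},
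and $x_v:=\omega^{-1}(v)$ the \textbf{position} of $v$. The queue order is a topological
order which lists the layers of the tower one after the other. (In \cite{SS}, layers
are peeled off from the sinks, which is equivalent by reversing all arcs.)

Let $Q_i$ be the length of the queue after step $i$, and set $Q_{-1}:=1$. The number of
vertices appended in step $i$ is $N_i:=Q_i-Q_{i-1}+1$. The vector
$Q=(Q_0,\dots,Q_{n-1})$ belongs to
\[
\Omega_n:=\{Q\in\mathbb Z^n\colon Q_{n-1}=1,\ Q_i\ge1\text{ and }N_i\ge0
\text{ for all }i\}.
\]
For $Q\in\Omega_n$ and $j\in[n]$, let $p(j):=\min\{i\ge0\colon i+Q_i\ge j\}$. This is the
step in which $\omega(j)$ enters the queue. Equivalently, it is the largest position of
an in-neighbor of $\omega(j)$, or $0$ if there is none. Exactly $N_i$ positions have
$p(j)=i$, and
\begin{equation}\label{eq:area}
1\le j-p(j)\le Q_{p(j)},\qquad \sum_{j=1}^n(j-p(j))=\sum_{i=0}^{n-1}Q_i .
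\end{equation}
We say that the arc $\omega(i)\to\omega(j)$ is \textbf{forced} if $i=p(j)$, and
\textbf{free} if $i<p(j)$. Set $w(a,b):=2^{1-b}/(b-a+1)!$ for $b\ge a-1$, and
$w(a,b):=0$ otherwise.

\begin{lemma}\label{lem:product}
Let $G$ be uniform on $\cD_n$. Then $\omega$ is uniform and independent of $Q$, which
has the law
\[
\mu(Q)\ \propto\ \frac1{Q_0!}\prod_{i=1}^{n-1}w(Q_{i-1},Q_i),\qquad Q\in\Omega_n .
\]
Given $(\omega,Q)$, the graph consists of all forced arcs and a uniformly random subset
of the free arcs.
\end{lemma}

\begin{proof}
By induction over the steps, a DAG can produce $(\omega,Q)$ if and only if it consists
of the forced arcs and some free arcs. It then does so with probability
$\prod_i1/N_i!$. By \eqref{eq:area}, the number of free arcs is
$\sum_jp(j)-n+Q_0=\binom n2-\sum_{i\ge1}Q_i$. This gives all claims.
\end{proof}

We can therefore write $G$ as a function of independent variables $\omega$, $Q$ and
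$\xi=(\xi_{ij})_{i<j}$. The $\xi_{ij}$ are independent fair bits, a free arc
$\omega(i)\to\omega(j)$ is present if and only if $\xi_{ij}=1$, and the other bits are
ignored. We call $(Q,\xi)$ the \textbf{shape}. For $i\in[n-1]$, define
\[
B_i:=\{(Q_{i-2},Q_{i-1},Q_i,Q_{i+1})=(1,2,1,1)\text{ and }\xi_{i,i+2}=1\},
\]
where the conditions on $Q_{i+1}$ and $\xi$ are dropped if $i=n-1$. The next lemma
adapts the regeneration argument of \cite{SS}.

\begin{lemma}\label{lem:renewal}
The following hold uniformly in $n$ and $i$.
\begin{itemize}
\item[(i)] $\P(Q_i\ge q)\le Ce^{-cq}$ for all $q$.
\item[(ii)] $\P(B_i)\ge c$.
\item[(iii)] For any two choices of $(n,i)$ with $2r\le i\le n-2r$, the laws of
$(Q_{i-r},\dots,Q_{i+r})$ are within total variation distance $Ce^{-cr}$.
\end{itemize}
\end{lemma}

\begin{proof}
Call $i\ge0$ a \textbf{regeneration point} if $Q_i=1$. These points cut $Q$ into an
initial piece and excursions from $1$ to $1$, and the weight of $Q$ factorizes over
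the pieces. The sum $\sum_{b\ge2}w(a,b)$ equals $2\sqrt e-3$ for $a=1$, equals
$\sqrt e-1$ for $a=2$, and equals $2^{2-a}\sqrt e$ for $a\ge3$. It is thus at most
$\sqrt e/2<1$. As $w(a,1)\le1$, the pieces with $k$ steps have total weight at most
$C(\sqrt e/2)^k$.

Since $w(1,1)=1$, there is $z\in(0,1)$ such that the excursion weights sum to one after
each step is given an extra factor $z$. We tilt the initial piece in the same way and
normalize its weight. Now concatenate an initial piece and infinitely many independent
excursions with these laws. Then $\mu$ is the law of the first $n$ entries, conditioned
on $n-1$ being a regeneration point.

Let $\tilde u_k$ be the unconditioned probability that $k$ is a regeneration point, and
let $u_k$ be the same probability given $Q_0=1$. All these numbers are positive. The
excursion lengths are aperiodic, and all pieces have lengths with exponential tails.
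By Kendall's renewal theorem \cite{Ken}, $u_k$ converges exponentially fast to some
$u>0$, and hence so does $\tilde u_k$. In particular, the conditioning event has
probability at least $c$. It follows that under $\mu$, a given interval of length $q$
contains no regeneration point with probability at most $Ce^{-cq}$. This implies (i),
as $Q$ decreases by at most one in each step. Claim (ii) holds because $\P(B_i)$ is a
positive constant times $\tilde u_{i-2}u_{n-2-i}/\tilde u_{n-1}$, where a factor with a
negative index is omitted.

For (iii), let $i-a$ be the last regeneration point up to $i-r$, and let $i+b$ be the
first one from $i+r$ on. With probability at least $1-Ce^{-cr}$, both exist and
$a,b\le3r/2$. Any given such $a,b$ and path between these points have probability equal
to the tilted weight of the path times
$\tilde u_{i-a}u_{n-1-i-b}/\tilde u_{n-1}=u(1+O(e^{-cr}))$. The tilted weight does not
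depend on $(n,i)$, which gives (iii).
\end{proof}

\section{Relaxation of the shape}\label{sec:shape}

We regard $f\colon\cD_n\to\mathbb R$ as a function of $(\omega,Q,\xi)$, and set
$\bar f:=\E[f\mid\omega]$. Permutations act orthogonally on functions of the order by
$(\sigma\varphi)(\omega):=\varphi(\omega\sigma)$. With $s_i$ the transposition of $i$
and $i+1$, we define
\[
\nabla_i:=s_i-1,\qquad A:=-\sum_{i=1}^{n-1}\nabla_i,\qquad
\cA(\varphi,\chi):=\ip{A\varphi}{\chi}
=\frac12\sum_i\ip{\nabla_i\varphi}{\nabla_i\chi},
\]
and $\cA(\varphi):=\cA(\varphi,\varphi)$. This is the Dirichlet form of the adjacent
transposition shuffle. Note that $\nabla_i$ is self-adjoint with
$\nabla_i^2=-2\nabla_i$. The goal of this section is the following result.

\begin{proposition}\label{pro:shape}
For all $f\colon\cD_n\to\mathbb R$,
\[
\|f-\bar f\|^2\le C\cE(f),\qquad
\E[\Ent(f^2\mid\omega)]\le Cn\log n\,\cE(f),\qquad
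\cA(\bar f)\le C\cE(f).
\]
\end{proposition}

We use an auxiliary chain on $\Omega_n$. Let $r_0:=1$, and $r_i:=2$ for $i\ge1$. For
$0\le i\le n-2$, the chain raises $Q_i$ by one at rate $N_{i+1}$, and lowers it by one
at rate $r_iN_i\one_{\{Q_i>1\}}$. Write $Q^i$ for $Q$ with $Q_i$ raised. When
$N_{i+1}\ge1$, Lemma~\ref{lem:product} gives
\begin{equation}\label{eq:balance}
\mu(Q)N_{i+1}=\mu(Q^i)\,r_i(N_i+1).
\end{equation}
So the chain is reversible, with Dirichlet form
$\cE_Q(g):=\sum_i\E[N_{i+1}(g(Q^i)-g(Q))^2]$. It is irreducible, since the first entry
exceeding one can always be lowered.

\begin{lemma}\label{lem:aux}
All $g\colon\Omega_n\to\mathbb R$ satisfy $\Var(g)\le6\,\cE_Q(g)$ and
$\Ent(g^2)\le Cn\log n\,\cE_Q(g)$.
\end{lemma}

\begin{proof}
For the first bound, we use Chen's contraction argument \cite{Chen}, with exponential
weights as in \cite{GPR}. Let $g$ be a non-constant eigenfunction of the generator,
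with eigenvalue $-\kappa$. Normalize $g$ such that the largest of the numbers
$2^{j/2}|g(Q^j)-g(Q)|$ is one, and $g(Q^i)-g(Q)=2^{-i/2}$ for some $(Q,i)$. Subtract the
generator at $Q$ from the generator at $Q^i$, pairing equal moves as far as their rates
allow. By maximality, the paired moves contribute at most zero. The unpaired moves are
as follows. The two states merge at rate at least $r_i+1$. If $i\ge1$, entry $i-1$ of
$Q^i$ is raised at rate $1$. Entry $i+1$ of $Q$ is lowered at rate at most $2$. Hence
\[
-\kappa\le-(r_i+1)+\sqrt2\,\one_{\{i\ge1\}}+2/\sqrt2\le 2\sqrt2-3<-1/6 .
\]

For the second bound, let $g$ be arbitrary and $Y:=\sum_{i\ge1}N_iQ_i$. By
\eqref{eq:balance},
\[
\sum_i\E[r_iN_i(Q_i-1)g(Q)^2]=\sum_i\E[N_{i+1}Q_i\,g(Q^i)^2].
\]
The left side is at least $\E[(2Y+N_0Q_0-2n)g^2]$. On the right side, we use
$g(Q^i)^2\le\frac32g(Q)^2+3(g(Q^i)-g(Q))^2$, and that $Q_i\le Q_{i+1}\le n$ when
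$N_{i+1}\ge1$. This bounds it by $\frac32\E[Yg^2]+3n\cE_Q(g)$. Since
$\sum_iQ_i\le Y+N_0Q_0$ by \eqref{eq:area}, we obtain
\[
\E\Big[g^2\sum_iQ_i\Big]\le4n\|g\|^2+6n\cE_Q(g).
\]
The weights in Lemma~\ref{lem:product} lie between $2^{-\sum_iQ_i}/n!$ and $1$, and
$|\Omega_n|\le4^n$. Thus $\log(1/\mu(Q))\le Cn\log n+\sum_iQ_i$. As
$\mu(Q)g(Q)^2\le\|g\|^2$, we get
\[
\Ent(g^2)\le\E[g^2\log(1/\mu(Q))]\le Cn\log n\,\|g\|^2+6n\cE_Q(g).
\]
Apply this to $g-\E g$. The claim follows from the first bound and Rothaus' inequality
$\Ent(g^2)\le\Ent((g-\E g)^2)+2\Var(g)$; see \cite{Rot}.
\end{proof}

For a function $f$ of $(\omega,Q,\xi)$, the expectation in $\cE_Q(f)$ is taken over all
variables. Let $\cE_\xi(f)$ be the sum over $i<j$ of the expected squared change of $f$
when $\xi_{ij}$ is flipped.

\begin{lemma}\label{lem:compare}
All $f\colon\cD_n\to\mathbb R$ satisfy $\cE_Q(f)+\cE_\xi(f)\le C\cE(f)$.
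\end{lemma}

\begin{proof}
For an arc $e$, let $\partial_ef(G)$ be the change of $f$ when $e$ is deleted or
inserted, and zero if the insertion creates a cycle. Then
$\sum_e\|\partial_ef\|^2\le2\cE(f)$. Different bits control different arcs, so
$\cE_\xi(f)\le2\cE(f)$.

Raising $Q_i$ changes $p$ only at $j=i+Q_i+1$, from $i+1$ to $i$. Here $v=\omega(j)$ is
the first vertex appended in step $i+1$. The effect on the graph is to insert
$e'=(\omega(i)\to v)$ if $i\ge1$ and $\xi_{ij}=0$, and then to delete
$e=(\omega(i+1)\to v)$. Averaging over $\xi_{ij}$, we see that the $i$th term of
$\cE_Q(f)$ is at most
\[
\E\big[N_{i+1}\big(2(\partial_{e'}f(G))^2+4(\partial_ef(G))^2\big)\big],
\]
without the term for $e'$ if $i=0$. Condition on $G$ and $\omega(1),\dots,\omega(i+1)$.
This determines the set of the $N_{i+1}$ vertices appended in step $i+1$, and $v$ is
uniform in this set. We may thus replace the factor $N_{i+1}$ by a sum over all $v$ in
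the set. These sets are disjoint for different $i$, so each arc occurs at most once as
$e$ and at most once as $e'$. Hence $\cE_Q(f)\le12\,\cE(f)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:shape}]
A fair bit satisfies Poincar\'e and logarithmic Sobolev inequalities with absolute
constants. By tensorization, both bounds of Lemma~\ref{lem:aux} extend to functions of
the shape, with $\cE_Q+\cE_\xi$ in place of $\cE_Q$. Applying them for fixed $\omega$,
and using Lemma~\ref{lem:compare}, gives the first two claims.

On the event $B_i$, the vertices $\omega(i)$ and $\omega(i+1)$ are not adjacent. Both
receive an arc from $\omega(i-1)$ and send an arc to $\omega(i+2)$, when these vertices
exist. All their other forward arcs, incoming or outgoing, are free. The conditional
law of $G$ given $B_i$ and the order is therefore the same for $\omega$ and
$\omega s_i$. With $k_i(\omega):=\Cov(f,\one_{B_i}\mid\omega)$, this says that
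$\bar f+k_i/\P(B_i)$ is invariant under $s_i$. Lemma~\ref{lem:renewal}(ii) gives
$\|\nabla_i\bar f\|\le C\|k_i\|$.

Each entry of the shape is involved in at most four of the events $B_i$, and
$\E[N_j]\le\E[Q_j]\le C$ by Lemma~\ref{lem:renewal}(i). So the Poincar\'e inequality for
the shape yields $\Var(\sum_ia_i\one_{B_i})\le C\sum_ia_i^2$ for all real $a_i$.
Therefore
\[
\sum_ik_i^2=\Cov\Big(f,\sum_ik_i\one_{B_i}\,\Big|\,\omega\Big)
\le\Big(C\Var(f\mid\omega)\sum_ik_i^2\Big)^{1/2}.
\]
We conclude that $\cA(\bar f)\le C\sum_i\|k_i\|^2\le C\|f-\bar f\|^2\le C\cE(f)$.
\end{proof}

\section{Slowly varying functions of the order}\label{sec:order}

This section concerns only functions on $S_n$. We show that when $\|A\varphi\|$ is
small, $\varphi$ responds to short displacements as if it were linear in the positions
of the vertices.

\subsection{An approximate chain rule}

Fix $\varphi$ and write $e_i:=\nabla_i\varphi$. Permutations act on the unit vectors of
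$\mathbb R^n$ by $\sigma\one_k=\one_{\sigma(k)}$. Let $\alpha_i:=\one_i-\one_{i+1}$, and
let $J$ be the linear map on vectors of sum zero with $J\alpha_i=e_i$. The failure of
$J$ to commute with permutations is measured by
\[
b_{ji}:=s_jJ\alpha_i-Js_j\alpha_i,\qquad \beta_i^2:=\sum_j\|b_{ji}\|^2,
\]
where $\beta_i:=0$ for $i\notin[n-1]$. We control these errors by expanding the square
of the generator, as in the arguments of Knabe \cite{Kna} and of Boudou, Caputo, Dai Pra
and Posta \cite{BCDP}.

\begin{lemma}\label{lem:bochner}
We have $\sum_i\beta_i^2\le6\|A\varphi\|^2$. Moreover, for all $k\ge1$,
\begin{equation}\label{eq:boundary}
\sum_{i\colon\min(i,n-i)\le k}\|\nabla_i\varphi\|^2\le Ck^2\|A\varphi\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
With $h_i:=\frac12\|e_i\|^2+\frac12\|e_{i+1}\|^2+2\ip{e_i}{e_{i+1}}$, we have
\[
\|A\varphi\|^2=\sum_{|i-j|\ge2}\ip{e_i}{e_j}+\sum_{i=1}^{n-2}h_i
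+\frac12\|e_1\|^2+\frac12\|e_{n-1}\|^2 .
\]
Clearly $b_{ii}=0$. For $|i-j|\ge2$, the operators $\nabla_i$ and $\nabla_j$ commute and
$b_{ji}=\nabla_j\nabla_i\varphi$, so $\|b_{ji}\|^2=4\ip{e_i}{e_j}$. For $|i-j|=1$, we
have $b_{ji}=s_je_i-e_i-e_j$.

We claim that $\|b_{i+1,i}\|^2$ and $\|b_{i,i+1}\|^2$ are at most $3h_i$. It suffices to
check this for $\varphi$ in an irreducible representation of the copy of $S_3$ generated
by $s_i$ and $s_{i+1}$. In the trivial representation, everything vanishes. In the sign
representation, both squared norms equal $36\|\varphi\|^2$, and $h_i=12\|\varphi\|^2$.
In the representation spanned by $\alpha_i$ and $\alpha_{i+1}$, we have $e_i=-y\alpha_i$
and $e_{i+1}=-y'\alpha_{i+1}$ for some reals $y,y'$. Then both squared norms equal
$2(y-y')^2$, and $h_i=(y-y')^2$. Altogether,
\[
\sum_i\beta_i^2+\|e_1\|^2+\|e_{n-1}\|^2\le6\|A\varphi\|^2 .
\]
Finally, $s_is_{i+1}e_i=e_{i+1}+b_{i,i+1}+s_ib_{i+1,i}$, so $\|e_i\|$ and $\|e_{i+1}\|$
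differ by at most $\beta_i+\beta_{i+1}$. By the Cauchy--Schwarz inequality, each term
in \eqref{eq:boundary} is at most $Ck\|A\varphi\|^2$.
\end{proof}

A \textbf{round} is a product of disjoint adjacent transpositions. A permutation has
\textbf{depth} at most $d$ if it is a product of at most $d$ rounds.

\begin{lemma}\label{lem:chainrule}
For every $d\ge1$, there are numbers $\eta_i\ge0$ with
$\sum_i\eta_i^2\le Cd^6\|A\varphi\|^2$ such that for all $i$, and all $\sigma$ of depth
at most $d$,
\[
\big\|\nabla_i\sigma\varphi-\big(\sigma^{-1}(i+1)-\sigma^{-1}(i)\big)\nabla_i\varphi\big\|
\le\eta_i .
\]
\end{lemma}

\begin{proof}
Given a round $\rho$ and an index $k$, write $\rho=\rho'\rho''$, where $\rho'$ consists
of the at most two factors $s_j$ with $|j-k|\le1$. The factors of $\rho''$ are commuting
involutions which fix $\alpha_k$. Diagonalizing them simultaneously gives
$\|\rho''e_k-e_k\|^2\le\sum_{|j-k|\ge2}\|\nabla_je_k\|^2\le\beta_k^2$. Applying the
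factors of $\rho'$ one at a time, we get
\[
\|\rho J\alpha_k-J\rho\alpha_k\|\le C(\beta_{k-1}+\beta_k+\beta_{k+1}).
\]
Let $I:=[i-d,i+d+1]\cap[n]$ and $\beta_i^*:=\sum_{|k-i|\le d+1}\beta_k$. By linearity,
\begin{equation}\label{eq:round}
\|\rho J(\one_a-\one_b)-J\rho(\one_a-\one_b)\|\le C\beta_i^*
\qquad\text{for all }a,b\in I .
\end{equation}

Now let $a:=\sigma^{-1}(i)$ and $b:=\sigma^{-1}(i+1)$, and let $\tau$ be the
transposition of $a$ and $b$. Then $a,b\in I$ and
$\nabla_i\sigma\varphi=\sigma(\tau\varphi-\varphi)$. Write $\tau=s_{j_1}\cdots s_{j_M}$
with $M\le4d+1$ and all factors supported in $I$, and let $\tau_r$ be the product of the
first $r$ factors. Then $\tau\varphi-\varphi=\sum_r\tau_{r-1}J\alpha_{j_r}$. The vector
$\mathbf y:=(1,\dots,n)$ satisfies $s_j\mathbf y-\mathbf y=\alpha_j$, so the same
telescoping gives
\[
\sum_r\tau_{r-1}\alpha_{j_r}=\tau\mathbf y-\mathbf y=(b-a)(\one_a-\one_b).
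\]
Using \eqref{eq:round} at most $M^2$ times, we see that $\tau\varphi-\varphi$ is within
$Cd^2\beta_i^*$ of $(b-a)J(\one_a-\one_b)$. Next, the rounds of $\sigma$ carry $(a,b)$ to
$(i,i+1)$ without leaving $I$. So by \eqref{eq:round}, $\sigma J(\one_a-\one_b)$ is
within $Cd\beta_i^*$ of $e_i$. The claim follows with $\eta_i:=Cd^2\beta_i^*$, by
Lemma~\ref{lem:bochner}.
\end{proof}

For $\sigma\in S_n$ and $i\in[n-1]$, we define
\[
W_i(\sigma):=\sum_{j=1}^n|\sigma(j)-j|\,
\one_{\{\text{exactly one of }j,\,\sigma(j)\text{ is at most }i\}} .
\]
This is the total length of all displacements across the gap between $i$ and $i+1$.
Note that $W_i(\sigma)=W_i(\sigma^{-1})$.

\begin{proposition}\label{pro:bilinear}
Let $\sigma=s_{i_1}\cdots s_{i_M}$ be a product of at most $d$ rounds, written out round
by round, and let $\eta_i$ be as in Lemma~\ref{lem:chainrule}. For every function $\chi$,
\begin{align*}
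\Big|\ip{\sigma\varphi-\varphi}{\sigma\chi-\chi}
-\frac12\sum_iW_i(\sigma)\ip{\nabla_i\varphi}{\nabla_i\chi}\Big|
&\le\sum_{r=1}^M\eta_{i_r}\|\nabla_{i_r}\chi\|\\
&\le Cd^4\|A\varphi\|\,\cA(\chi)^{1/2}.
\end{align*}
\end{proposition}

\begin{proof}
Let $\sigma_r$ be the product of the first $r$ factors, so that
$\sigma\chi-\chi=\sum_r\sigma_{r-1}\nabla_{i_r}\chi$. Fix $r$, and write $i=i_r$ and
$\tau=\sigma_{r-1}$. Then
\[
\ip{\sigma\varphi-\varphi}{\tau\nabla_i\chi}
=-\tfrac12\ip{\nabla_i\tau^{-1}\sigma\varphi-\nabla_i\tau^{-1}\varphi}{\nabla_i\chi}.
\]
Both $\tau^{-1}\sigma$ and $\tau^{-1}$ have depth at most $d$. Let
$z(k):=k-\sigma^{-1}(k)$. By Lemma~\ref{lem:chainrule}, the right side is within
$\eta_i\|\nabla_i\chi\|$ of
\[
\tfrac12\big[z(\tau(i+1))-z(\tau(i))\big]\ip{\nabla_i\varphi}{\nabla_i\chi}.
\]
For fixed $i$, the quantity $\sum_{k\le i}z(\sigma_r(k))$ changes only at the steps $r$
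with $i_r=i$, and then by exactly the square bracket. These brackets thus sum to
\[
\sum_{k\le i}\big(z(\sigma(k))-z(k)\big)
=\sum_j(\sigma(j)-j)\big(\one_{\{j\le i\}}-\one_{\{\sigma(j)\le i\}}\big)=W_i(\sigma).
\]
This proves the first inequality. The second one follows from the Cauchy--Schwarz
inequality, since each index occurs at most $d$ times among the $i_r$.
\end{proof}

\subsection{Sharp functional inequalities}

We need two elementary lemmas on entropy.

\begin{lemma}\label{lem:perturb}
For bounded functions $g,h$ on a probability space, and $\delta\in(0,1]$,
\[
\Ent((g+h)^2)\le(1+\delta)\Ent(g^2)+C\delta^{-1}\|h\|_\infty^2 .
\]
For the uniform measure on $M\ge2$ points, we may replace $\|h\|_\infty^2$ by
$\|h\|^2\log M$.
\end{lemma}

\begin{proof}
Let $\Theta(y):=y^2\log y^2-y^2+1\ge0$. The function $\sqrt\Theta$ is locally Lipschitz,
and for $y\ne\pm1$ its squared derivative is
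$y^2(\log y^2)^2/\Theta(y)\le C\log(e+y^2)$. Hence
\[
\Theta(g+h)\le(1+\delta)\Theta(g)+C\delta^{-1}h^2\log(e+g^2+h^2).
\]
Let $H:=\|h\|_\infty^2$ in the first case, and $H:=\|h\|^2$ in the second. By
homogeneity, we may assume $\|g\|^2+H=1$. The identity
$\E[\Theta(F)]=\Ent(F^2)+\Theta(\|F\|)$ gives $\Ent((g+h)^2)\le\E[\Theta(g+h)]$ and
$\E[\Theta(g)]\le\Ent(g^2)+H$. Finally, $\E[h^2\log(e+g^2+h^2)]$ is at most
$H\log(e+1)$ in the first case, by Jensen's inequality. It is at most $H\log(e+M)$ in
the second case, since $g^2+h^2\le M$.
\end{proof}

Let $\Ent_v$ and $\Var_v$ denote entropy and variance conditionally on the relative
order of all vertices other than $v$. Under this conditioning, $x_v$ is uniform on $[n]$.

\begin{lemma}\label{lem:factor}
For all $\varphi$, we have $\Ent(\varphi^2)\le\sum_v\E[\Ent_v(\varphi^2)]$ and
$\Var(\varphi)\le\sum_v\E[\Var_v(\varphi)]$. If $\E[\varphi\mid x_v]=0$ for all $v$,
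then $2\|\varphi\|^2\le\sum_v\E[\Var_v(\varphi)]$.
\end{lemma}

\begin{proof}
Generate $\omega$ by sorting independent uniform variables $(U_v)_{v\in[n]}$ on $[0,1]$.
Consider first the three inequalities with the conditioning on $(U_w)_{w\ne v}$ instead.
The first two are the usual tensorization inequalities. For the third, the right side
equals $\sum_{S\subseteq[n]}|S|\,\|\varphi_S\|^2$ in terms of the Hoeffding
decomposition. The components with $|S|\le1$ vanish, because
$\E[\varphi\mid U_v,x_v]=\E[\varphi\mid x_v]=0$.

Given $(U_w)_{w\ne v}$, the law of $x_v$ is the vector of spacings of these points. This
vector is independent of their relative order, and its mean is the uniform law on $[n]$.
Entropy and variance are concave in the underlying measure, so Jensen's inequality
finishes the proof.
\end{proof}

For the rest of the paper, we fix an integer $\ell$ and three further scales by
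\begin{equation}\label{eq:scales}
n^{1/1000}\le\ell\le2n^{1/1000},\qquad t:=\ell^4,\qquad m:=\ell^8,\qquad R:=m^4 .
\end{equation}
All estimates are uniform in the choice of $\ell$. Let $\cH$ be the span of the
eigenfunctions of $A$ with eigenvalue at most $n^{-1/2}$. We call its elements
\textbf{slow}. They satisfy
\begin{equation}\label{eq:slow}
\|A\varphi\|\le n^{-1/4}\cA(\varphi)^{1/2}\le m^{-10}\cA(\varphi)^{1/2}.
\end{equation}

\begin{proposition}\label{pro:order}
For all $\varphi$ and all $\theta\in(0,1]$,
\begin{equation}\label{eq:crude}
\Var(\varphi)\le2n^2\cA(\varphi),\qquad
\Ent(\varphi^2)\le4\theta n^2\cA(\varphi)+n\big(2+\log\tfrac1\theta\big)\|\varphi\|^2 .
\end{equation}
If $\varphi$ is slow, then both $\Var(\varphi)$ and $\frac12\Ent(\varphi^2)$ are at most
\begin{equation}\label{eq:sharp}
(1+C/\ell)\,\frac{n^2}{\pi^2}\,\cA(\varphi).
\end{equation}
If in addition $\E[\varphi\mid x_v]=0$ for all $v$, then $2\|\varphi\|^2$ is also at
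most \eqref{eq:sharp}.
\end{proposition}

\begin{proof}
Fix $v$ and the relative order of the other vertices. Then $\varphi=g(x_v)$ for a
function $g$ on $[n]$. Its increments $\partial_kg:=g(k+1)-g(k)$ satisfy
\begin{equation}\label{eq:increments}
\sum_v\E[(\partial_kg)^2]=n\|\nabla_k\varphi\|^2 .
\end{equation}
We have $\Var(g)\le n\sum_k(\partial_kg)^2$ and
$\|g\|_\infty^2\le2\|g\|^2+2n\sum_k(\partial_kg)^2$, as well as
\[
\Ent(g^2)\le\|g\|^2\log\frac{\|g\|_\infty^2}{\|g\|^2}
\le\theta\|g\|_\infty^2+\|g\|^2\log\tfrac1\theta .
\]
Summing over $v$ and using Lemma~\ref{lem:factor} gives \eqref{eq:crude}.

Now let $\varphi$ be slow. Extend $g$ to $(0,n]$ by $g(y):=g(\lceil y\rceil)$, and then
to an even function on the circle $\mathbb R/2n\mathbb Z$. Set
$h(y):=m^{-1}\int_y^{y+m}g$. On this circle with the uniform probability measure,
Wirtinger's inequality and the sharp logarithmic Sobolev inequality \cite{EY,Wei} state
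that both $\Var(h)$ and $\frac12\Ent(h^2)$ are at most $(n/\pi)^2\|h'\|^2$. Moreover,
$\|g-h\|_\infty^2\le m\sum_k(\partial_kg)^2$. By the triangle inequality and
Lemma~\ref{lem:perturb}, both $\Var(g)$ and $\frac12\Ent(g^2)$ are thus at most
\[
(1+1/\ell)\frac{n^2}{\pi^2}\|h'\|^2+C\ell m\sum_k(\partial_kg)^2 .
\]
After taking expectations and summing over $v$, the last term is at most
$C\ell mn\cA(\varphi)\le n^2\cA(\varphi)/\ell$. By Lemma~\ref{lem:factor}, it remains to
show that
\begin{equation}\label{eq:smoothed}
\sum_v\E[\|h'\|^2]\le(1+C/\ell)\cA(\varphi).
\end{equation}

We have $h'(y)=(g(y+m)-g(y))/m$. Treating separately those $y$ for which $[y,y+m]$
contains $0$ or $n$, we find
\[
\|h'\|^2\le\frac1{nm^2}\sum_{k=1}^{n-m}(g(k+m)-g(k))^2
+\frac1n\sum_{k\colon\min(k,n-k)\le m}(\partial_kg)^2 .
\]
By \eqref{eq:increments} and \eqref{eq:boundary}, the second term contributes at most
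$Cm^2\|A\varphi\|^2$ to \eqref{eq:smoothed}. The first term contributes
$m^{-2}\sum_k\|\zeta_k\varphi-\varphi\|^2$, where $\zeta_k:=s_ks_{k+1}\cdots s_{k+m-1}$.
Indeed, $\omega\zeta_k$ is the order in which the vertex at position $k$ has been moved
to position $k+m$. We have $W_i(\zeta_k)=m+1$ for $k\le i<k+m$, and $W_i(\zeta_k)=0$
otherwise. The first inequality of Proposition~\ref{pro:bilinear}, with $d=m$, gives
\[
\sum_k\|\zeta_k\varphi-\varphi\|^2
\le m(m+1)\cA(\varphi)+m\sum_i\eta_i\|\nabla_i\varphi\| ,
\]
and the last term is at most $Cm^4\|A\varphi\|\cA(\varphi)^{1/2}$. Together with
\eqref{eq:slow}, this proves \eqref{eq:smoothed}.
\end{proof}

\section{The diffusivity of a vertex}\label{sec:diffusivity}

Let $(G_s)_{0\le s\le t}$ be the stationary continuous-time chain, with $t$ from
\eqref{eq:scales}. Given this trajectory, draw queue orders $\omega_0$ of $G_0$ and
$\omega_t$ of $G_t$ independently. We define the positive semidefinite form
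\[
\cE_t(\varphi,\chi):=\frac1{2t}\,
\E\big[(\varphi(\omega_t)-\varphi(\omega_0))(\chi(\omega_t)-\chi(\omega_0))\big],
\]
and $\cE_t(\varphi):=\cE_t(\varphi,\varphi)$. Our goal is to show that $\cE_t$ is close
to a multiple of $\cA$ when one argument is slow. We call a quantity
\textbf{negligible} if it is $O(n^{-k})$ for every fixed $k$.

\subsection{Locality of the dynamics}

A topological order $\omega$ of a DAG is \textbf{narrow} if for all $j\ge i+\ell$, there
are at least two directed paths of length two from $\omega(i)$ to $\omega(j)$. A DAG is
narrow if it has a narrow order. The \textbf{rank} $\rk_G(v)$ is one plus the number of
ancestors of $v$. It is within $\ell$ of the position of $v$ in any narrow order. The
displacement of the vertex starting at position $j$ can be measured by either of
\[
\Delta_j:=\omega_t^{-1}(\omega_0(j))-j,\qquad \Delta_j':=\rk_{G_t}(\omega_0(j))-j .
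\]
Let $\cG$ be the event that $\omega_0$, $\omega_t$ and all $G_s$ are narrow, and that
$|\rk_{G_s}(\omega_0(j))-j|\le m/2$ for all $j$ and all $s\le t$. On $\cG$, we have
$|\Delta_j-\Delta'_j|\le\ell$ and $|\Delta_j|\le m$ for all $j$.

\begin{lemma}\label{lem:good}
The probability that $\cG$ fails is negligible.
\end{lemma}

\begin{proof}
For a uniform DAG, Lemma~\ref{lem:renewal}(i) gives $\max_iQ_i\le\ell/10$ up to a
negligible probability. In that case, all forward arcs spanning more than $\ell/10$
positions are free, by \eqref{eq:area}. For $j\ge i+\ell$, there are then at least
$\ell/2$ intermediate positions, each of which yields a path of length two independently
with probability $1/4$. So the queue order is narrow up to a negligible probability. The
graph is uniform after each update, and the expected number of updates is at most
$n^2t$. A union bound takes care of all narrowness conditions.

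Fix a vertex $v$, and consider an update of $(a,b)$ in a graph $G$ with a narrow order.
Let $G^-$ be $G$ without any arc between $a$ and $b$. The old and the new graph both
arise from $G^-$ by adding at most one arc between $a$ and $b$. In $G^-$, vertices whose
positions differ by at least $\ell$ are still joined by a directed path. Hence the rank
of $v$ changes by at most $2\ell$.

If $|x_a-x_b|\ge\ell$, an added arc is parallel to a path, and no rank changes. If
$|x_a-x_b|<\ell$ and $|x_a-x_v|\ge2\ell$, then $a$ and $b$ are both ancestors or both
descendants of $v$ in $G^-$. An added arc then gives $v$ no new ancestor. So as long as
the graph is narrow, the rank of $v$ changes at rate at most $C\ell^2$. By a Poisson tail
bound, up to a negligible probability all ranks stay within $\ell+C\ell^3t\le m/2$ of
the initial positions.
\end{proof}

\begin{lemma}\label{lem:coupling}
Consider two choices of $(n,j)$ with $4R\le j\le n-4R$, for which \eqref{eq:scales}
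holds with the same $\ell$. The two laws of $\Delta'_j$ are at negligible total
variation distance.
\end{lemma}

\begin{proof}
In each system, name the vertices by their initial position minus $j$. By
Lemma~\ref{lem:renewal}, up to a negligible probability, we can couple the queue lengths
such that they are at most $R$ and agree within distance $2R$ of $j$. Using the same
bits, the two initial graphs then agree on the window $[-R,R]$. We use the same update
times and reversal coins for all pairs in this window.

Suppose that $\cG$ holds in both systems. At all times, a narrow order then places each
vertex within $m$ of its initial position. Consequently, a directed path from $a$ to $b$
forces $a<b+2m$, while for $b\ge a+3m$ there is a path of length two from $a$ to $b$.

The outcome of an update of $(a,b)$ depends only on the state of this pair, on the coin,
and on whether there is a directed path of length at least two from $b$ to $a$. If
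$|a-b|\ge3m$, the answer is the same in both systems. Otherwise, every such path stays
within distance $5m$ of $a$. So if the graphs agree on $[-r,r]$, they continue to do so
until we update a pair in this window with $|a-b|<3m$ and $|a|>r-5m$. Whenever this
happens, we replace $r$ by $r-5m$, and the graphs agree on the smaller window. There are
at most $Cm^2$ such pairs at any time. Up to a negligible probability, we thus have
$r\ge R-Cm^3t\ge5m$ at time $t$.

At time $t$, all $a\le-3m$ are ancestors of the vertex $0$. Hence $\Delta'_j$ equals
$1-3m$ plus the number of ancestors $a>-3m$ of $0$. All paths from such vertices to $0$
lie in $[-5m,5m]$, so this number is the same in both systems.
\end{proof}

\subsection{The effective Dirichlet form}

We set $X:=\Delta'_{\lfloor n/2\rfloor}$, and define the \textbf{diffusivity}
\begin{equation}\label{eq:Dn}
D_n:=\frac{\E[X^2]}{2t}.
\end{equation}
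Its dependence on $\ell$ is suppressed. Note that $D_n\le m^2$ by Lemma~\ref{lem:good}.

\begin{proposition}\label{pro:effective}
For all slow $\varphi$ and all $\chi$,
\[
\big|\cE_t(\varphi,\chi)-D_n\cA(\varphi,\chi)\big|
\le\frac{C(1+\sqrt{D_n})}{\ell}\,\cA(\varphi)^{1/2}\cA(\chi)^{1/2}.
\]
\end{proposition}

\begin{proof}
By homogeneity, we may assume $\cA(\varphi)=\cA(\chi)=1$. The law of
$(\omega_0,\omega_t)$ is invariant under relabeling the vertices, so
$\sigma:=\omega_0^{-1}\omega_t$ is independent of $\omega_0$. Therefore
\[
2t\,\cE_t(\varphi,\chi)=\E\big[\ip{\sigma\varphi-\varphi}{\sigma\chi-\chi}\big].
\]
Note that $\sigma^{-1}(j)=j+\Delta_j$. By a theorem of Panova \cite{Pan}, a permutation
which moves no point by more than $m$ has depth at most $2m-1$. So on $\cG$, we can apply
Proposition~\ref{pro:bilinear} with $d=2m$. The complement of $\cG$ makes a negligible
contribution, since $W_i(\sigma)\le n^2$, and the inner product is at most $8n^2$ in
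absolute value by \eqref{eq:crude}. Using \eqref{eq:slow}, we obtain
\begin{equation}\label{eq:EtW}
\cE_t(\varphi,\chi)=\frac12\sum_i\frac{\E[W_i(\sigma)]}{2t}
\ip{\nabla_i\varphi}{\nabla_i\chi}+O(1/\ell).
\end{equation}

Let $F(r,y):=|y|$ if exactly one of $r$ and $r+y$ is at most $0$, and $F(r,y):=0$
otherwise. Then $W_i(\sigma)=\sum_jF(j-i,\Delta_j)$. Let $F^+(r,y)$ and $F^-(r,y)$ be the
maximum and the minimum of $F(r,y')$ over integers $y'$ with $|y'-y|\le\ell$. For
$|y|\le m$, both vanish when $|r|>2m$, and
\[
\sum_{r\in\mathbb Z}F^\pm(r,y)=y^2+O(\ell|y|+\ell^2).
\]
On $\cG$, the value $W_i(\sigma)$ lies between the two sums
$\sum_{|j-i|\le2m}F^\pm(j-i,\Delta'_j)$. Suppose that $5R\le i\le n-5R$. In the
expectation of each term, Lemma~\ref{lem:coupling} allows us to replace $\Delta_j'$ by
$X$ at a negligible cost. Since $t=\ell^4$, this gives
\[
\frac{\E[W_i(\sigma)]}{2t}=\frac{\E[X^2]+O(\ell\|X\|+\ell^2)}{2t}
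=D_n+O\Big(\frac{1+\sqrt{D_n}}\ell\Big).
\]
For the remaining $i$, both $\E[W_i(\sigma)]$ and $D_n$ are at most $Cm^2$. By
\eqref{eq:boundary} and \eqref{eq:slow}, replacing these coefficients in \eqref{eq:EtW}
by $D_n$ costs at most $Cm^2R\|A\varphi\|\le C/\ell$.
\end{proof}

\section{Computation of the spectral gap}\label{sec:gap}

We now transfer the inequalities of Section~\ref{sec:order} to the walk on DAGs. For a
function $\varphi$ of the order, set $(K\varphi)(G):=\E[\varphi(\omega)\mid G]$. The
operator $K$ preserves the mean and does not increase the norm. We use the test
functions
\[
\psi_v(\omega):=\sqrt2\cos\big(\pi(x_v-\tfrac12)/n\big).
\]
They have mean zero and norm one. They are eigenfunctions of $A$ with eigenvalue
$2-2\cos(\pi/n)=\pi^2n^{-2}(1+O(n^{-2}))$, and hence slow. By the definition of $\cE_t$,
\begin{equation}\label{eq:test}
t\,\cE_t(\psi_v)=1-\ip{K\psi_v}{e^{-tL}K\psi_v}\ge1-e^{-t\lambda}.
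\end{equation}

\begin{lemma}\label{lem:main}
We have $D_n\ge c$. Moreover, for $f\colon\cD_n\to\mathbb R$, let $\varphi$ be the
orthogonal projection of $\bar f$ onto $\cH$. Then
$\|f\|^2=\|\varphi\|^2+\|f-\varphi\|^2$, and
\begin{equation}\label{eq:main}
\|f-\varphi\|^2\le C\sqrt n\,\cE(f),\qquad D_n\cA(\varphi)\le(1+C/\ell)\,\cE(f).
\end{equation}
If $f\ge0$, then also
\begin{equation}\label{eq:entropy}
\Ent(f^2)\le(1+1/\ell)\Ent(\varphi^2)+n^{7/4}\cE(f).
\end{equation}
\end{lemma}

\begin{proof}
By Proposition~\ref{pro:shape} and \eqref{eq:crude},
$\Var(f)=\|f-\bar f\|^2+\Var(\bar f)\le Cn^2\cE(f)$. So $\lambda\ge c/n^2$, and
\eqref{eq:test} gives $\cE_t(\psi_v)\ge c\cA(\psi_v)$. Now
Proposition~\ref{pro:effective} implies $D_n\ge c$.

The functions $\varphi$, $\bar f-\varphi$ and $f-\bar f$ are orthogonal, and
$\|\bar f-\varphi\|^2\le\sqrt n\,\cA(\bar f)$. With Proposition~\ref{pro:shape}, this
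gives the first bound in \eqref{eq:main}. Next, by the triangle inequality,
\[
\big(2t\,\cE_t(\bar f)\big)^{1/2}\le\|f(G_t)-f(G_0)\|+2\|f-\bar f\|
\le\big(\sqrt{2t}+C\big)\cE(f)^{1/2},
\]
so $\cE_t(\bar f)\le(1+C/\ell)\cE(f)$. On the other hand,
$\cA(\varphi,\bar f)=\cA(\varphi)\le\cA(\bar f)\le C\cE(f)$. Since $\cE_t$ is positive
semidefinite, Proposition~\ref{pro:effective} and $D_n\ge c$ yield
\[
\cE_t(\bar f)\ge2\cE_t(\varphi,\bar f)-\cE_t(\varphi)
\ge D_n\cA(\varphi)-\frac C\ell\big(D_n\cA(\varphi)\big)^{1/2}\cE(f)^{1/2}.
\]
Comparing the two estimates gives the second bound in \eqref{eq:main}.

Finally, let $f\ge0$ and $F:=\E[f^2\mid\omega]^{1/2}$. Then
$\Ent(f^2)=\Ent(F^2)+\E[\Ent(f^2\mid\omega)]$. Since
$0\le F-\bar f\le\Var(f\mid\omega)^{1/2}$, we have $\|F-\varphi\|^2\le C\sqrt n\,\cE(f)$.
Lemma~\ref{lem:perturb} with $M=n!$ and $\delta=1/\ell$ gives
\[
\Ent(F^2)\le(1+1/\ell)\Ent(\varphi^2)+C\ell n^{3/2}\log n\,\cE(f).
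\]
Adding the entropy bound of Proposition~\ref{pro:shape} proves \eqref{eq:entropy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $\lambda_*:=\pi^2D_n/n^2$, and note that $\lambda_*\le\pi^2m^2/n^2$. If $f$ has mean
zero, then so has $\varphi$. By \eqref{eq:main} and Proposition~\ref{pro:order},
\[
\|f\|^2=\|\varphi\|^2+\|f-\varphi\|^2\le(1+C/\ell)\,\cE(f)/\lambda_* .
\]
Hence $\lambda\ge(1-C/\ell)\lambda_*$. Conversely, \eqref{eq:test} and
Proposition~\ref{pro:effective} give
\begin{equation}\label{eq:testupper}
1-e^{-t\lambda}\le1-\ip{K\psi_v}{e^{-tL}K\psi_v}\le(1+C/\ell)\,t\lambda_* .
\end{equation}
As $t\lambda_*\le1/\ell$, we conclude that
\begin{equation}\label{eq:lambdaD}
n^2\lambda_n=\pi^2D_n\big(1+O(1/\ell)\big).
\end{equation}

For $n\le n'\le2n$, we can use the same $\ell$ for both sizes. Then $D_n-D_{n'}$ is
negligible by Lemma~\ref{lem:coupling}. Since $D_n\ge c$, it follows that
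$\log(n^2\lambda_n)$ and $\log(n'^2\lambda_{n'})$ differ by $O(n^{-1/1000})$. These
errors are summable over dyadic scales. So $n^2\lambda_n$ converges at this rate to a
positive finite limit, which we denote by $\pi^2D$. This proves \eqref{eq:gap}, and shows
that $D_n\to D$.

Since $\cE(|f|)\le\cE(f)$, it suffices to prove \eqref{eq:LSI} for $f\ge0$. By
Proposition~\ref{pro:order}, \eqref{eq:main} and \eqref{eq:lambdaD}, we have
$\Ent(\varphi^2)\le(2+C/\ell)\cE(f)/\lambda$. Inserting this into \eqref{eq:entropy}
finishes the proof.
\end{proof}

We record two more consequences. Let $\Pi_v$ be the operator which averages a function
of the graph, or of the order, over all relabelings of the vertices that fix $v$. For
functions of the order, $\Pi_v\varphi=\E[\varphi\mid x_v]$. Since all our constructions
respect relabelings, $\Pi_v$ commutes with $P$, $A$, $K$ and the map $f\mapsto\bar f$.

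\begin{corollary}\label{cor:extra}
For all $f\colon\cD_n\to\mathbb R$ and $\theta\in(0,1]$,
\begin{equation}\label{eq:defective}
\Ent(f^2)\le C(\theta n^2+n^{7/4})\,\cE(f)+2n\big(2+\log\tfrac1\theta\big)\|f\|^2 .
\end{equation}
If $\Pi_vf=0$ for all $v$, then $\cE(f)\ge(2-C/\ell)\lambda\|f\|^2$.
\end{corollary}

\begin{proof}
For the first claim, we may assume $f\ge0$. We insert \eqref{eq:crude} into
\eqref{eq:entropy}, and use $\cA(\varphi)\le C\cE(f)$ and $\|\varphi\|\le\|f\|$. If
$\Pi_vf=0$ for all $v$, then also $\Pi_v\varphi=0$. The last part of
Proposition~\ref{pro:order}, with \eqref{eq:main} and \eqref{eq:lambdaD}, gives
$\|f\|^2\le(1+C/\ell)\cE(f)/(2\lambda)$.
\end{proof}

\section{Location of the cutoff}\label{sec:cutoff}

We return to discrete time. Since $P(G,G)\ge1/n$ for all $G$, every eigenvalue of $P$
is at least $-1+2/n$. We set
\[
d_2(k):=\max_G\big\||\cD_n|P^k(G,\cdot)-1\big\| .
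\]

\subsection{The upper bound}

We follow the hypercontractivity argument of \cite{DS}. The inequality \eqref{eq:LSI}
alone would lose a factor of two, as $\log|\cD_n|$ is of order $n^2$. We avoid this by
using \eqref{eq:defective} in a first phase.

\begin{lemma}\label{lem:upper}
For every fixed $\kappa>0$, and $k\ge n^2(\log n+\kappa+C)/(2\lambda)$, we have
$d_2(k)\le e^{7-\kappa/2}+o(1)$.
\end{lemma}

\begin{proof}
Fix $G$, and let $h_0:=|\cD_n|\one_{\{G\}}$ and $h_s:=e^{-sL}h_0$. Let $q=q(s)>1$ be
increasing and piecewise smooth, and let $f_s$ be $h_s^{q/2}$ divided by its norm. We
differentiate, and use the inequality $\ip{Lh}{h^{q-1}}\ge4(q-1)q^{-2}\cE(h^{q/2})$,
which holds for all reversible chains, $h\ge0$ and $q>1$ \cite[Lemma~2.6]{DS}. This gives
\[
\frac{d}{ds}\log\|h_s\|_q\le\frac1{q^2}\big(q'\Ent(f_s^2)-4(q-1)\cE(f_s)\big).
\]
Write $q=1+r$, and suppose that $\Ent(f^2)\le a(r)\cE(f)+b(r)\|f\|^2$ for all $f$, with
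$b(r)\ge0$. Choose $r'=4r/a(r)$. Then increasing $r$ takes time $\int a(r)/(4r)\,dr$,
during which $\log\|h_s\|_q$ grows by at most $\int b(r)\,dr$.

We start at $r=n^{-2}$, where $\log\|h_0\|_q\le n^{-2}\log|\cD_n|\le1$. For $r\le1/n$, we
use \eqref{eq:defective} with $\theta=nr$. This phase takes time at most
$C(n^2+n^{7/4}\log n)\le C/\lambda$, and the growth is at most
$\int_0^12(2+\log\frac1\theta)\,d\theta=6$. For $1/n\le r\le1$, we use \eqref{eq:LSI}.
This phase takes time at most $(\log n+C)/(2\lambda)$, and there is no growth. So
$\|h_s\|\le e^7$ at some time $s\le(\log n+C)/(2\lambda)$, and hence
$\|h_{k/n^2}-1\|\le e^{7-\kappa/2}$.

Now expand $h_0-1$ in eigenfunctions. A non-negative eigenvalue $1-y/n^2$ of $P$
satisfies $(1-y/n^2)^k\le e^{-yk/n^2}$. Therefore
\[
\|P^kh_0-1\|^2\le\|h_{k/n^2}-1\|^2+(1-2/n)^{2k}|\cD_n| .
\]
The last term tends to zero, since $k\ge cn^4$ and $|\cD_n|\le2^{n^2}$.
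\end{proof}

\subsection{The lower bound}

The functions $K\psi_v$ need not be eigenfunctions of $P$. However,
\eqref{eq:testupper} shows that their spectral measures concentrate near $\lambda$,
which is enough for a second moment argument.

\begin{lemma}\label{lem:lower}
Fix $\kappa>0$, and let $k$ be the largest even integer below
$n^2(\log n-\kappa)/(2\lambda)$. Then $d_{\rm TV}(k)\ge1-Ce^{-\kappa}$ for all
sufficiently large $n$.
\end{lemma}

\begin{proof}
Let $G$ be uniform, and let $G'$ be obtained from $G$ by $k$ steps of the chain. Given
the graphs, draw their queue orders $\omega$ and $\omega'$ independently, and set
$Z:=\sum_v\psi_v(\omega)\psi_v(\omega')$.

We start with the mean. The spectral measure of $K\psi_v$ with respect to $L$ has mass
at most one, and is supported on $[\lambda,\infty)$. Let
$\lambda':=(1+\ell^{-1/2})\lambda$, and let $\varrho$ be the mass of
$[\lambda,\lambda']$. By \eqref{eq:testupper} and \eqref{eq:lambdaD},
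\begin{align*}
(1+C/\ell)\,t\lambda&\ge1-\varrho e^{-t\lambda}-(1-\varrho)e^{-t\lambda'}\\
&\ge t\lambda\big(1+(1-\varrho)\ell^{-1/2}\big)-C(t\lambda)^2 .
\end{align*}
So $\varrho\ge1-C\ell^{-1/2}$. Since $k$ is even and $\ell^{-1/2}\log n\to0$, we get
\[
\E[Z]=\sum_v\ip{K\psi_v}{P^kK\psi_v}\ge n\varrho\,(1-\lambda'/n^2)^k
=(1-o(1))\,e^{\kappa/2}\sqrt n .
\]

For the second moment, we have
$\E[Z^2]=\sum_{u,v}\ip{K(\psi_u\psi_v)}{P^kK(\psi_u\psi_v)}$. The terms with $u=v$
contribute at most $4n$. For $u\ne v$, set
\[
\chi_{uv}:=\psi_u\psi_v+\frac{\psi_u^2+\psi_v^2}{n-2}-\frac{n}{(n-1)(n-2)} .
\]
Since $\E[\psi_v\mid x_u]=-\psi_u/(n-1)$ and $\E[\psi_v^2\mid x_u]=(n-\psi_u^2)/(n-1)$,
we have $\Pi_u\chi_{uv}=0$, and likewise $\Pi_v\chi_{uv}=0$. Viewed as an array indexed by
distinct positions $(x_u,x_v)$, the function $\chi_{uv}$ thus has vanishing row and
column sums. Its sum over all pairs avoiding a given position then vanishes as well, so
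$\Pi_w\chi_{uv}=0$ for every $w$. The same holds for $K\chi_{uv}$.

The common kernel of the operators $\Pi_w$ is invariant under $P$. By
Corollary~\ref{cor:extra}, the norm of $P^k$ on this space is at most
\[
\max\big(e^{-(2-C/\ell)\lambda k/n^2},(1-2/n)^k\big)=(1+o(1))\,e^\kappa/n .
\]
Moreover, $\|\psi_u\psi_v\|^2\le n/(n-1)$ and $\|\psi_u\psi_v-\chi_{uv}\|\le C/n$. Each
term with $u\ne v$ is therefore at most $(1+o(1))e^\kappa/n$. Combined with the bound on
the mean, this gives $\Var(Z)\le5n$ for large $n$.

If instead $G'$ is uniform and independent of $G$, then $Z$ has mean zero and variance
$\sum_{u,v}\E[\psi_u\psi_v]^2\le2n$. We apply Chebyshev's inequality to the event
$\{Z>\frac12e^{\kappa/2}\sqrt n\}$ in both settings. It shows that the two laws of
$(G,G')$ are at total variation distance at least $1-Ce^{-\kappa}$. This distance is the
average over $G$ of the distance between $P^k(G,\cdot)$ and the uniform law, so it is at
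most $d_{\rm TV}(k)$.
\end{proof}

\subsection{Combining the two bounds}

\begin{proof}[Proof of Theorem~\ref{thm:cutoff}]
By \eqref{eq:gap}, we have $n^2/\lambda=O(n^4)$ and
\[
\frac{n^2\log n}{2\lambda}=\frac{n^4\log n}{2\pi^2D}+o(n^4).
\]
Since $2d_{\rm TV}\le d_2$, the claim on $t_{\rm mix}(\varepsilon)$ follows from
Lemmas~\ref{lem:upper} and~\ref{lem:lower}, with $\kappa$ large in terms of
$\varepsilon$. By the symmetry of $P$ and the Cauchy--Schwarz inequality,
$d_\infty(2k)=d_2(k)^2$. So Lemma~\ref{lem:upper} also gives the upper bound on
$t_\infty(\varepsilon)$. Finally, $d_\infty(2k)\ge4d_{\rm TV}(k)^2\ge1$ whenever
$d_{\rm TV}(k)\ge\frac12$, and Lemma~\ref{lem:lower} gives the matching lower bound.
\end{proof}

\end{document}
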